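\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Optimal Maps for Multiplicative Chaos]{Optimal Transport Maps for Gaussian Multiplicative Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and continuity of optimal transport maps for Gaussian multiplicative chaos in $\R^d$.
First, we show that for every subcritical parameter $\gamma<\sqrt{2d}$ the chaos has a unique optimal map onto every target with finite second moment. So, in the Gaussian case, the multistep transport of Rhodes and Vargas can always be replaced by a single step.
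Second, we show that for $\gamma<\sqrt{2d}-\sqrt{2d-2}$ the optimal map between two such measures on convex bodies is a homeomorphism up to the boundary, although the measures are singular and not doubling.
Finally, we show that in the plane the optimal map from a bounded density onto the chaos is continuous for all $\gamma<\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

The best understood instance of the optimal transport problem concerns two probability densities on convex bodies $\Omega,\Omega'\subset\R^d$, both bounded away from zero and infinity. By Brenier's theorem \cite{Br}, the quadratic cost is minimized by a unique map $T=\nabla u$, where $u$ is a convex solution of a Monge-Amp\`ere equation. By the work of Caffarelli \cite{C1,C3,C4}, $T$ is a homeomorphism. Both facts survive for rougher measures. The first holds when the source does not charge sets of dimension $d-1$ \cite{Mc}, and the second when the measures are doubling on ellipsoids \cite{C2,JS}.

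Gaussian multiplicative chaos, the standard model of a multifractal measure, in general satisfies neither hypothesis. Let $d\ge2$, and let $h$ be a centered Gaussian field on a domain $D\subset\R^d$ with
\[
\E\,h(x)h(y)=\log\frac1{|x-y|}+g(x,y),\qquad g\in C^\infty(D\times D).
\]
If $h_\epsilon$ is a mollification of $h$ and $0\le\gamma<\sqrt{2d}$, then the limit
\[
\mu_\gamma:=\lim_{\epsilon\to0}e^{\gamma h_\epsilon(x)-\frac{\gamma^2}{2}\E h_\epsilon(x)^2}\,dx
\]
exists in probability and is a nontrivial measure \cite{K,Be,RV2}. When $h$ is the planar Gaussian free field, it is the Liouville quantum gravity measure. By a \emph{chaos with parameter $\gamma$} on a convex body\footnote{A convex body is a compact convex set with nonempty interior. We write $|K|$ for the volume of a body $K$, and $|I|$ for the length of a segment $I$.} $\Omega\subset D$ we mean a probability measure $f\mu_\gamma|_\Omega$, where $f$ is a possibly random function bounded away from zero and infinity. For $\gamma>0$ such a measure is carried by a set of dimension $d-\gamma^2/2$, and it is not doubling even on balls. The question we study is the following:

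\medskip
\noindent\emph{Is the optimal transport of a chaos given by a map, and is this map continuous?}
\medskip

The transport of these measures was taken up by Rhodes and Vargas \cite{RV1}, whose aim was to construct multidimensional multifractal changes of time. A dimension count gives an optimal map only for $\gamma<\sqrt2$. To go beyond the reach of the existing theory they introduced a transport in several steps, for a class of measures that also contains non-Gaussian ones. Our first result says that, in the Gaussian case, one step always suffices.

\begin{thm}\label{thm:exist}
Let $\mu$ be a chaos with parameter $\gamma<\sqrt{2d}$. Almost surely, $\mu$ vanishes on all Lipschitz hypersurfaces. Consequently, almost surely, for every probability measure $\nu$ with finite second moment the optimal plan from $\mu$ to $\nu$ is unique, and it is induced by the gradient of a convex function.
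\end{thm}

We then turn to continuity which, to our knowledge, was not known for any $\gamma>0$. Set
\[
\gamma_d:=\sqrt{2d}-\sqrt{2d-2}.
\]

\begin{thm}\label{thm:homeo}
Let $\mu$ and $\nu$ be chaoses on convex bodies $\Omega$ and $\Omega'$, with parameters in $[0,\gamma_d)$. Almost surely, the optimal map from $\mu$ to $\nu$ is a homeomorphism of $\Omega$ onto $\Omega'$.
\end{thm}

The two fields may depend on each other in any way, and either measure may be the normalized Lebesgue measure. In the plane, one half of the conclusion holds well beyond $\gamma_2=2-\sqrt2$.

\begin{thm}\label{thm:plane}
Let $d=2$ and let $\mu$ be a chaos with parameter $\gamma<\sqrt2$. Almost surely, for every compactly supported probability measure $\nu$ with bounded density, the optimal map from $\nu$ to $\mu$ is continuous.
\end{thm}

Theorem~\ref{thm:exist} settles the question of existence in the whole subcritical range. Our answer to the question of continuity is partial: we do not know what happens for larger $\gamma$, and we do not obtain a H\"older modulus.

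Let us explain why the doubling condition can be dropped. If a point is sent to a whole segment, then the relevant sections of the dual potential are very eccentric, but their diameter stays bounded below. A long convex set, however thin, averages out the fine fluctuations of the field. For $\gamma<\gamma_d$ this happens on all such sets simultaneously, so their mass is comparable to their volume. The sets that correspond to these sections on the other side may shrink to the singular point, and there the constants of comparison degenerate. However, we need to compare masses at only one small scale, and we prove that \emph{every} point has infinitely many scales at which the constants are bounded.

The tilting of a section at an exposed point goes back to Caffarelli \cite{C1}. The use of mass balance in place of the equation is due to Jhaveri and Savin \cite{JS} (see also \cite{FJh}). Our estimates along segments follow the martingale method of Shmerkin and Suomala \cite{SS}. They are close to the work of Falconer and Jin \cite{FJ}, who proved that for small $\gamma$ all orthogonal projections of planar chaos have H\"older densities.

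The rest of the paper is arranged as follows. Section~\ref{sec:exist} contains the proof of Theorem~\ref{thm:exist}. Theorem~\ref{thm:homeo} is proved in Section~\ref{sec:homeo}: we give a deterministic criterion in Section~\ref{sec:criterion}, estimate the chaos along segments in Section~\ref{sec:segments}, find the good scales in Section~\ref{sec:scales}, and verify the criterion in Section~\ref{sec:conclusion}. Theorem~\ref{thm:plane} is proved in Section~\ref{sec:plane}. The Appendix reduces all three theorems to one particular field.

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

We first describe the field used throughout. Fix a smooth, radial, positive definite function $k\ge0$ supported in $\overline B_1$, with $k(0)=1$. Let $Y_0,Y_1,\dots$ be independent centered Gaussian fields on $\R^d$ with
\[
\E\,Y_j(x)Y_j(y)=\int_{j\log2}^{(j+1)\log2}k\big(e^s(x-y)\big)\,ds.
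\]
These fields are smooth, stationary and isotropic, and they have variance $\log2$. The field $Y_j$ has the law of $Y_0(2^j\cdot)$, and its restrictions to sets at mutual distance at least $2^{-j}$ are independent. The $C^1$ norm of $Y_0$ on a fixed ball has Gaussian tails. Put
\[
X_n:=\sum_{j<n}Y_j,\qquad W_j:=2^{-\gamma^2/2}e^{\gamma Y_j},\qquad w_n:=\prod_{j<n}W_j,\qquad \mathcal F_n:=\sigma(Y_0,\dots,Y_{n-1}).
\]
For $\gamma<\sqrt{2d}$, the measures $w_n\,dx$ almost surely converge vaguely to a measure $\mu_*$ with full support and no atoms \cite{K,RV2}. By the Appendix, every chaos is $\mu_*|_\Omega$ multiplied by a function bounded away from zero and infinity. The properties of $\mu_*$ that we use are unaffected by such a factor. They are trivial when $\gamma=0$, so we assume $\gamma>0$.

\begin{lem}\label{lem:cone}
Let $V$ be a nonempty open cone with vertex at the origin. Almost surely,
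\[
\limsup_{r\to0}\frac{\mu_*(B_r(x)\cap(x+V))}{\mu_*(B_r(x))}>0\qquad\text{for $\mu_*$-a.e. }x.
\]
\end{lem}

\begin{proof}
Let $\mathcal K(y):=\int_0^\infty k(e^sy)\,ds$ and $\mu^\sharp:=e^{\gamma^2\mathcal K}\mu_*$. We use the standard description of the rooted measure (see \cite{K,RV2}): for every measurable $\Phi\ge0$ and every bounded Borel set $U$,
\[
\E\int_U\Phi\big(\mu_*(x+\cdot)\big)\,d\mu_*(x)=|U|\,\E\,\Phi(\mu^\sharp).
\]
In particular, $\mu^\sharp$ is almost surely locally finite. It suffices to show that the event
\[
A_V:=\Big\{\lim_{r\to0}\mu^\sharp(B_r\cap V)/\mu^\sharp(B_r)=0\Big\}
\]
has probability zero.

This event does not change if $\mu_*$ is divided by the positive continuous function $w_n$, and $\mu_*/w_n$ depends only on $(Y_j)_{j\ge n}$. Hence $\P(A_V)\in\{0,1\}$ by Kolmogorov's law. Suppose that $\P(A_V)=1$. Since the law of $\mu^\sharp$ is invariant under rotations, the same is true for every rotation of $V$. But finitely many rotations of $V$ cover $\R^d\setminus\{0\}$, so the corresponding ratios add up to at least one for every $r$. This is a contradiction.
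\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Almost surely, Lemma~\ref{lem:cone} holds for all circular cones whose axis and aperture belong to fixed countable dense sets. Let $G$ be the graph of a Lipschitz function over some hyperplane. One of these cones $V$ satisfies $(x+V)\cap G=\emptyset$ for all $x\in G$. On the other hand, the Besicovitch density theorem gives
\[
\mu_*(B_r(x)\setminus G)/\mu_*(B_r(x))\to0\qquad\text{for $\mu_*$-a.e. }x\in G.
\]
Therefore $\mu_*(G)=0$.

The second assertion follows from the Brenier-McCann theorem in the form given in \cite{GM,Gi}: if two probability measures have finite second moments and the first vanishes on all Lipschitz hypersurfaces, then the optimal plan is unique and is induced by the gradient of a convex function.
\end{proof}

\section{Proof of Theorem~\ref{thm:homeo}}\label{sec:homeo}

\subsection{A Deterministic Criterion}\label{sec:criterion}

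Let $\theta:=1/(8d+10)$. We call a finite measure $\mu$ on a convex body $\Omega$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(A1)] For every $\rho>0$ there is $C_\rho$ such that $C_\rho^{-1}|K|\le\mu(K)\le C_\rho|K|$ for all convex bodies $K\subset\Omega$ with $\diam K\ge\rho$.
\item[(A2)] There are $\beta\in(0,1]$ and $\Lambda$ such that, for every $x\in\Omega$, there are arbitrarily small $r>0$ with the following property. For some $a=a(x,r)>0$ and all convex bodies $K\subset\Omega\cap\overline B_r(x)$,
\[
\mu(K)\le\Lambda a|K|\Big(\frac r{\diam K}\Big)^{1-\beta},\qquad\text{and}\qquad \mu(K)\ge\frac{a|K|}\Lambda\quad\text{if }\diam K\ge\theta r.
\]
\end{itemize}

Let $\mu$ and $\nu$ be probability measures on convex bodies $\Omega$ and $\Omega'$. By Kantorovich duality, there are Lipschitz convex functions $u$ and $v$ with
\[
u(x)=\max_{y\in\Omega'}\big(x\cdot y-v(y)\big),\qquad v(y)=\max_{x\in\Omega}\big(x\cdot y-u(x)\big),
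\]
such that every optimal plan is supported in the compact set
\begin{equation}\label{eq:Gamma}
\Gamma:=\{(x,y)\in\Omega\times\Omega':u(x)+v(y)=x\cdot y\}.
\end{equation}
Both projections of $\Gamma$ are onto.

\begin{prop}\label{prop:criterion}
If $\mu$ and $\nu$ are admissible, then $\Gamma$ is the graph of a homeomorphism of $\Omega$ onto $\Omega'$.
\end{prop}

\begin{proof}
By symmetry and compactness, it is enough to prove that each fiber $F:=\{y:(x_0,y)\in\Gamma\}$ is a single point. Suppose that one is not. After translating $\Omega$ and adding a constant to $v$, we may assume that $x_0=0$, that $v\ge0$ in $\Omega'$, and that $F=\{y\in\Omega':v(y)=0\}$.

The support function of $F$ is differentiable almost everywhere. So there is an interior point $e\ne0$ of $\Omega$ such that $y\mapsto e\cdot y$ has a unique maximum point on $F$. We translate $\Omega'$ so that this point is the origin. Then
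\[
b:=\max_{y\in F}(-e\cdot y)>0.
\]
Let $m\ge1$ be a large number, to be chosen. In this proof, $c$ and $C$ denote positive constants independent of $m$ and of the parameter $t$ below.

\medskip\noindent\emph{Step 1: the sections.}
For $t>0$ define
\[
v_t(y):=v(y)-t(e\cdot y+b),\qquad S_t:=\{y\in\Omega':v_t(y)\le0\}.
\]
Since $v_t(0)=-tb<0$, the sets $S_t$ are convex bodies that depend continuously on $t$. They contain $F$ and decrease to $F$ as $t\to0$. Hence there is $t_m>0$ such that, for $0<t\le t_m$,
\begin{equation}\label{eq:small t}
\max_{y\in S_t}e\cdot y\le\frac b{2m}\qquad\text{and}\qquad(m+1)t\le1.
\end{equation}
We consider only such $t$. Then $-2tb\le v_t\le0$ in $S_t$.

Let $y_t$ be the centroid of $S_t$, and let $\hat S_t:=(S_t+y_t)/2$. Since $\diam\hat S_t\ge\frac12\diam F$, property (A1) for $\nu$ gives
\begin{equation}\label{eq:doubling}
\nu(S_t)\le C\nu(\hat S_t).
\end{equation}
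Introduce the norm
\[
\|x\|_t:=\frac1{tb}\max_{z\in S_t-S_t}x\cdot z
\]
and the convex bodies
\begin{gather*}
P_t:=\{x\in\Omega:\|x-te\|_t\le4(d+1)\},\qquad P_t':=\{x\in\Omega:\|x-te\|_t\le1/2\},\\
Q_t:=\conv\big(P_t'\cup\{(m+1)te\}\big).
\end{gather*}
Note that $te$ is an interior point of $\Omega$, and that $Q_t\subset\Omega$ by \eqref{eq:small t}.

\medskip\noindent\emph{Step 2: mass balance.}
Let $(x,y)\in\Gamma$. Then $y$ minimizes the convex function $\phi(z):=v_t(z)-(x-te)\cdot z$ over $\Omega'$.

Suppose first that $y\in\hat S_t$. Since $S_t-S_t\subset(d+1)(S_t-y_t)$, we have $y+\frac z{2(d+1)}\in S_t$ for every $z\in S_t-S_t$. Comparing the values of $\phi$ at this point and at $y$, we get $(x-te)\cdot z\le4(d+1)tb$. That is, $x\in P_t$. It follows that $\nu(\hat S_t)\le\mu(P_t)$.

Suppose next that $x\in Q_t$. Then
\[
(x-te)\cdot z\le tb/2\qquad\forall z\in S_t.
\]
Indeed, this holds for $x\in P_t'$ because $0\in S_t$, and for $x=(m+1)te$ by \eqref{eq:small t}. If $y\notin S_t$, the segment from $0$ to $y$ contains a point $z\in S_t$ with $v_t(z)=0$. At this point
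\[
\phi(z)\ge-tb/2>\phi(0)\ge\phi(y),
\]
which contradicts convexity. So $y\in S_t$, and it follows that $\mu(Q_t)\le\nu(S_t)$.

Together with \eqref{eq:doubling}, these two inequalities give
\begin{equation}\label{eq:balance}
\mu(Q_t)\le C\mu(P_t).
\end{equation}

\medskip\noindent\emph{Step 3: volumes and diameters.}
The set $P_t'$ contains the image of $P_t$ under the homothety with center $te$ and ratio $1/(8d+8)$. Also $\|te\|_t\ge1$, because $F\subset S_t$. The subset $(1-s)P_t'+s(m+1)te$ of $Q_t$ lies within $\|\cdot\|_t$-distance $1/2$ of the point $te+smte$. So these subsets are disjoint as $s$ runs over the multiples of $2/m$ in $[0,1/2]$. Each has volume at least $2^{-d}|P_t'|$, and therefore
\begin{equation}\label{eq:volume}
|Q_t|\ge cm|P_t|.
\end{equation}

Let $\rho(t):=\max_{x\in P_t}|x|$, which does not depend on $m$, and let
\[
r(t):=\max\{\rho(t),(m+1)t|e|\}.
\]
The function $r$ is continuous, $P_t\cup Q_t\subset\overline B_{r(t)}$, and
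\[
r(t)\le2mt|e|+\diam P_t.
\]
Now $\diam Q_t$ is at least $mt|e|$ and at least $\diam P_t/(8d+8)$. Moreover, $P_t\supset B_{ct}(te)$, since $e$ is interior to $\Omega$ and $\|x\|_t\le|x|\diam\Omega'/(tb)$. We conclude that
\begin{equation}\label{eq:diam}
\diam Q_t\ge\theta r(t)\qquad\text{and}\qquad r(t)\le Cm\diam P_t.
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
Suppose that $\liminf_{t\to0}\rho(t)>0$. Then, for small $t$, the diameters of $P_t$ and $Q_t$ are bounded below independently of $m$. Hence (A1), \eqref{eq:balance} and \eqref{eq:volume} give $m\le C$.

Otherwise, by continuity, $r$ takes all sufficiently small positive values. So we can choose $t\le t_m$ such that $r(t)$ is one of the radii that (A2) provides at the origin. By \eqref{eq:balance}, \eqref{eq:volume} and \eqref{eq:diam},
\[
\frac{cma|P_t|}\Lambda\le\mu(Q_t)\le C\mu(P_t)\le C\Lambda a|P_t|m^{1-\beta}.
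\]
In both cases we reach a contradiction by taking $m$ large.
\end{proof}

\subsection{Estimates along Segments}\label{sec:segments}

It remains to show that $\mu_*|_\Omega$ is almost surely admissible. Fix $R\ge2+\sqrt d$ with $\Omega\subset B_{R-1}$, and let $B:=\overline B_R$. Integrals over segments are taken with respect to length, and we write
\[
m_p:=\E\,W_n(x)^p=2^{\gamma^2p(p-1)/2}.
\]
Let $H_n$ be the event that
\[
|Y_l|+2^{-l}|\nabla Y_l|\le n^{3/4}\quad\text{in }B\qquad\forall l\le n.
\]
Covering $B$ by balls of radius $2^{-l}$, we see that $\P(H_n^c)\le C(n+1)2^{dn}\exp(-cn^{3/2})$.

\begin{lem}\label{lem:step}
Let $\beta\in(0,1/4)$, $p\in[1,2]$ and $A\ge1$. The following holds for all sufficiently large $n$. Given an $\mathcal F_n$-measurable continuous function $f\ge0$ on $B$, there is an event $E\in\mathcal F_{n+1}$ with $E\supset H_n^c$ and $\P(E)\le e^{-A(n+1)}$ such that, outside $E$, the conditions
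\begin{equation}\label{eq:f}
f\le2^{(1-4\beta)n}\qquad\text{and}\qquad\operatorname{Lip}f\le2^{3n}
\end{equation}
imply
\begin{equation}\label{eq:step}
\Big|\int_If\,(W_n^p-m_p)\Big|\le2^{-\beta n}\Big(1+\int_If\Big)\qquad\text{for every segment }I\subset B.
\end{equation}
\end{lem}

\begin{proof}
Condition on $\mathcal F_n$, assume \eqref{eq:f}, and fix $I$. Cut $I$ into consecutive pieces $I_i$ of length $2^{-n}$, the last one possibly shorter, and put
\[
a_i:=\int_{I_i}f\le2^{-4\beta n},\qquad\xi_i:=\int_{I_i}f\,(W_n^p-m_p).
\]
The variables $\xi_i$ are centered, and $\|\xi_i\|_{L^q}\le C_qa_i$ for all $q\ge2$ by Minkowski's inequality. Those with even index are independent, and so are those with odd index. The Marcinkiewicz-Zygmund inequality gives
\[
\Big\|\sum_i\xi_i\Big\|_{L^q}\le C_q\Big(\sum_ia_i^2\Big)^{1/2}\le C_q2^{-2\beta n}\Big(1+\int_If\Big).
\]
So, for this $I$, inequality \eqref{eq:step} holds with half its right-hand side except with probability $C_q2^{-q\beta n}$.

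Apply this to the at most $C2^{16dn}$ segments with endpoints in a $2^{-8n}$-net of $B$. Let $E$ be the union of $H_n^c$ and of the exceptional events. If we take first $q$ and then $n$ large, we have $\P(E)\le e^{-A(n+1)}$. On $H_n$, the functions $f$ and $fW_n^p$ have supremum and Lipschitz constant at most $C2^{4n}$. Moving the endpoints of a segment to the net therefore changes their integrals by at most $C2^{-4n}$. This proves \eqref{eq:step} for all segments.
\end{proof}

For the lower bound we can discard the peaks of the field. This is why it holds for a larger range of $\gamma$ than the upper bound.

\begin{lem}\label{lem:lower}
Let $\gamma<\sqrt2$, $\rho>0$ and $A\ge1$. There are constants $N,\Lambda$ and events $E_n\in\mathcal F_{n+1}$ with $\P(E_n)\le e^{-A(n+1)}$ such that, outside $\bigcup_nE_n$,
\[
\int_Iw_n\ge\frac1\Lambda\qquad\text{for all $n\ge N$ and all segments $I\subset B$ with $|I|\ge\rho$}.
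\]
\end{lem}

\begin{proof}
Since $\gamma^2<2$, we can choose $p\in(1,2)$ and $\kappa,\beta>0$ with
\[
\gamma^2p/2<\kappa\qquad\text{and}\qquad\kappa p\le1-4\beta.
\]
For a large $N$ to be chosen, define
\[
\bar w_N:=1,\qquad\bar w_{n+1}:=\min\big\{\bar w_nW_n,\,2^{\kappa(n+1)}\big\}\quad\text{for }n\ge N.
\]
Then $\bar w_n\le2^{\kappa n}$ and $w_n\ge w_N\bar w_n$. On $H_n$, the Lipschitz constant of $\log\bar w_n$ is at most $\gamma n2^n$, so both $\bar w_n$ and $\bar w_n^p$ satisfy \eqref{eq:f}.

For $n\ge N$ we apply Lemma~\ref{lem:step}, with $A+1$ in place of $A$, to $\bar w_n$ with exponent $1$ and to $\bar w_n^p$ with exponent $p$. Let $E_n$ be the union of the two events, and let $E_n=\emptyset$ for $n<N$. We work outside $\bigcup_nE_n$.

By \eqref{eq:step}, and since $m_p\ge1$,
\[
1+\int_I\bar w_{n+1}^p\le1+\int_I(\bar w_nW_n)^p\le(m_p+2^{-\beta n})\Big(1+\int_I\bar w_n^p\Big).
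\]
Hence $\int_I(\bar w_nW_n)^p\le Cm_p^n$, with $C$ independent of $N$. So the mass removed by the truncation satisfies
\[
\int_I(\bar w_nW_n-\bar w_{n+1})\le2^{-\kappa(p-1)n}\int_I(\bar w_nW_n)^p\le C2^{-\eta n},\qquad\eta:=(p-1)\Big(\kappa-\frac{\gamma^2p}2\Big)>0.
\]
Using \eqref{eq:step} again, we obtain
\[
\int_I\bar w_{n+1}\ge(1-2^{-\beta n})\int_I\bar w_n-2^{-\beta n}-C2^{-\eta n}.
\]
Since $\int_I\bar w_N\ge\rho$, for $N$ large it follows that $\int_I\bar w_n\ge\rho/2$ for all $n\ge N$. Finally, on $H_N$ the function $w_N$ is bounded below in $B$ by a positive deterministic constant.
\end{proof}

For the rest of Section~\ref{sec:homeo} we assume that $\gamma<\gamma_d$. Then $\gamma<\sqrt2$ and $\gamma\sqrt{2d}-\gamma^2/2<1$. So we can fix $\alpha$ and $\beta>0$ with
\begin{equation}\label{eq:alpha}
\alpha>\sqrt{2d}\qquad\text{and}\qquad\gamma\alpha-\gamma^2/2\le1-5\beta.
\end{equation}
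Given $M\ge0$, let $\mathcal T_M$ be the event that $X_n\le\alpha n\log2+M$ in $B$ for all $n$.

\begin{lem}\label{lem:upper}
Let $M\ge0$ and $A\ge1$. There are constants $N,\Lambda$ and events $E_n\in\mathcal F_{n+1}$ with $\P(E_n)\le e^{-A(n+1)}$ such that, on $\mathcal T_M\setminus\bigcup_nE_n$,
\[
\int_Iw_n\le\Lambda|I|^\beta\qquad\text{for all $n\ge N$ and all segments $I\subset B$}.
\]
\end{lem}

\begin{proof}
On $\mathcal T_M$ we have $w_n\le e^{\gamma M}2^{(1-5\beta)n}$ by \eqref{eq:alpha}. So, if $N$ is large and $n\ge N$, then $w_n$ satisfies \eqref{eq:f} on $\mathcal T_M\cap H_n$. For $n\ge N$ let $E_n$ be given by Lemma~\ref{lem:step} with $f=w_n$ and $p=1$, and let $E_n=\emptyset$ for $n<N$.

Given $I$, let $n_0$ be the least integer $n_0\ge N$ with $2^{-n_0}\le|I|$. For $N\le n\le n_0$,
\[
\int_Iw_n\le|I|\,2^{(1-4\beta)n_0}\le C|I|^\beta,
\]
where $C$ may depend on $N$. For $n\ge n_0$, inequality \eqref{eq:step} gives
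\[
\int_Iw_{n+1}\le\int_Iw_n+2^{-\beta n}\Big(1+\int_Iw_n\Big).
\]
This shows first that the integrals stay bounded, and then that
\[
\int_Iw_n\le\int_Iw_{n_0}+C2^{-\beta n_0}\le C|I|^\beta.\qedhere
\]
\end{proof}

\subsection{Good Scales}\label{sec:scales}

We start with a tail estimate. Let $Q$ be a cube of side $2^{-i}$, and let $l<i$. The oscillation of $Y_l$ on $Q$ is at most $2^{l-i}$ times a variable with uniform Gaussian tails. By H\"older's inequality,
\[
\E\exp\big(\alpha\sup\nolimits_QY_l\big)\le2^{\alpha^2/2}(1+C2^{l-i}).
\]
Multiplying over $j\le l<i$ and using Markov's inequality, we get
\begin{equation}\label{eq:tail}
\P\Big(\sup_Q(X_i-X_j)>\alpha(i-j)\log2+M\Big)\le Ce^{-\alpha M}2^{-\alpha^2(i-j)/2}.
\end{equation}
Since $\alpha^2/2>d$, a union bound shows that
\begin{equation}\label{eq:TM}
\P(\mathcal T_M)\to1\qquad\text{as }M\to\infty.
\end{equation}

For $x\in\Omega$, let $z_j(x)\in2^{-j}\mathbb Z^d$ be the lower corner of the half-open dyadic cube of side $2^{-j}$ that contains $x$. Set $B^j(x):=z_j(x)+2^{-j}B$, so that
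\[
\overline B_{2^{1-j}}(x)\subset B^j(x)\subset\overline B_{2R2^{-j}}(x).
\]
We say that the scale $j$ is \emph{$M$-thick at $x$} if
\begin{equation}\label{eq:thick}
X_i(y)-X_j(y)>\alpha(i-j)\log2+M\qquad\text{for some $i>j$ and some $y\in B^j(x)$}.
\end{equation}

\begin{lem}\label{lem:thick}
There are $\delta\in(0,1)$ and $M$ such that, almost surely, the following holds for all large $n$: for every $x\in\Omega$, at least $\delta n$ of the scales $0\le j<n$ are not $M$-thick at $x$.
\end{lem}

\begin{proof}
Suppose that the conclusion fails for some $n$ and $x$. We extract a sequence of independent unlikely events.

Let $j_1$ be the first thick scale. Given a thick scale $j_q<n$, choose $i_q$ and $y_q$ as in \eqref{eq:thick}, and let $Q_q$ be the dyadic cube of side $2^{-i_q}$ that contains $y_q$. Let $s_q$ be the largest integer $s\in[j_q,i_q]$ such that $|y_q-x|\le2R2^{-s}$. Then let $j_{q+1}$ be the first thick scale in $[s_q+3,n)$. The procedure stops, after $J\ge1$ steps, when there is no such scale. Put
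\[
\ell_q:=i_q-j_q,\qquad t_1:=j_1,\qquad t_{q+1}:=j_{q+1}-s_q-3.
\]
No scale in $[0,n)$ outside the intervals $[j_q,s_q+3)$ is thick. Hence
\begin{equation}\label{eq:count}
\sum_qt_q\le\delta n\qquad\text{and}\qquad\sum_q(\ell_q+3)\ge(1-\delta)n.
\end{equation}

We claim that, for $q<q'$,
\begin{equation}\label{eq:separated}
i_q\le j_{q'}\qquad\text{or}\qquad\dist(Q_q,Q_{q'})\ge2^{-j_{q'}}.
\end{equation}
Indeed, if $i_q>j_{q'}$ then $s_q<i_q$, and so $|y_q-x|>R2^{-s_q}\ge8R2^{-j_{q'}}$. On the other hand $|y_{q'}-x|\le2R2^{-j_{q'}}$, and both cubes have diameter at most $R2^{-j_{q'}}$. This proves the claim.

Consider any fixed list $(j_q,i_q,s_q,Q_q)_{q\le J}$ that satisfies \eqref{eq:separated}. The Gaussian fields $(X_{i_q}-X_{j_q})|_{Q_q}$ are then uncorrelated, hence independent. By \eqref{eq:tail}, the probability that this list arises from the construction is at most
\[
\prod_qCe^{-\alpha M}2^{-\alpha^2\ell_q/2}.
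\]

Next we count the lists. Given $t_q$, $\ell_q$ and the previous entries, there are at most $\ell_q+1$ choices for $s_q$. There are at most $C2^{d(\ell_q+t_q)}$ choices for $Q_q$, because $y_1$ lies in a fixed ball and $|y_q-y_{q-1}|\le4R2^{-s_{q-1}}$ for $q\ge2$.

Let $4\eta:=\alpha^2/2-d>0$. By \eqref{eq:count}, we may multiply the contribution of each list by
\[
2^{(d+1)(\delta n-\sum t_q)}\;2^{2\eta(\sum(\ell_q+3)-(1-\delta)n)}\ge1.
\]
So the probability that the conclusion fails for a given $n$ is at most
\[
2^{(d+1)\delta n-2\eta(1-\delta)n}\sum_{J\ge1}\Big(Ce^{-\alpha M}\sum_{t\ge0}2^{-t}\sum_{\ell\ge1}(\ell+1)2^{-2\eta\ell}\Big)^J.
\]
If $\delta$ is small and $M$ is large, this is at most $2^{-\eta n}$. The Borel-Cantelli lemma completes the proof.
\end{proof}

The remaining exceptional events are much rarer, and a covering argument suffices for them.

\begin{lem}\label{lem:cover}
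Given $\delta>0$, there is $A\ge1$ with the following property. For $i,j\ge0$ and $z\in2^{-j}\mathbb Z^d$, let $E_{j,i}(z)$ be an event that depends only on the fields $Y_l$ with $\min\{i,j\}\le l\le\max\{i,j\}$, and assume that
\[
\P(E_{j,i}(z))\le e^{-A(1+|i-j|)}.
\]
Then, almost surely, for all large $n$ and every $x\in\Omega$, the event $\bigcup_iE_{j,i}(z_j(x))$ occurs for fewer than $\delta n/2$ of the scales $0\le j<n$.
\end{lem}

\begin{proof}
Suppose that it occurs for at least $\delta n/2$ scales. For each such $j$ choose a corresponding $i$, and consider the interval of integers with endpoints $i$ and $j$. By Vitali's lemma, some disjoint subfamily of these intervals has total cardinality at least $\delta n/6$. Events attached to disjoint intervals are independent.

The points $z_0(x),\dots,z_{n-1}(x)$ are determined by $z_n(x)$, which takes at most $C2^{dn}$ values. Summing over these values and over all subfamilies, we bound the probability of failure by
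\[
C2^{dn}e^{-A\delta n/12}\prod_{j<n}\Big(1+\sum_{i\ge0}e^{-A(1+|i-j|)/2}\Big).
\]
For $A$ large, this is summable in $n$.
\end{proof}

\subsection{Conclusion of the Proof}\label{sec:conclusion}

We first pass from segments to convex bodies. Let $K$ be a convex body of diameter $\rho$, and let $K'$ be its orthogonal projection along a chord of length $\rho$. The length of the parallel chords is a concave function on $K'$ with maximum $\rho$. So it is at least $\rho/2$ on a homothetic copy of $K'$ with ratio $1/2$, and
\[
\rho\,\mathcal H^{d-1}(K')/d\le|K|\le\rho\,\mathcal H^{d-1}(K').
\]
By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\frac{2^{1-d}|K|}\rho\inf_{I\subset K,\ |I|\ge\rho/2}\int_Iw_n\ \le\ \int_Kw_n\,dx\ \le\ \frac{d|K|}\rho\sup_{I\subset K}\int_Iw_n.
\end{equation}
Bounds obtained from \eqref{eq:fubini} for all large $n$ pass to $\mu_*(K)$. For lower bounds this holds because $K$ is compact. For upper bounds we use convex bodies that decrease to $K$ and contain it in their interior.

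\medskip\noindent\emph{Property} (A1). The events $\bigcup_nE_n$ in Lemmas~\ref{lem:lower} and~\ref{lem:upper} have probability at most $2e^{-A}$. Letting $A$ and $M$ tend to infinity, and using \eqref{eq:TM} and \eqref{eq:fubini}, we obtain (A1) almost surely for all rational $\rho$, hence for all $\rho$.

\medskip\noindent\emph{Property} (A2). Take $\delta$ and $M$ from Lemma~\ref{lem:thick}, and then $A$ from Lemma~\ref{lem:cover}. For $z\in2^{-j}\mathbb Z^d$, the sequence $\big(Y_{j+l}(z+2^{-j}\cdot)\big)_{l\ge0}$ has the same law as $(Y_l)_{l\ge0}$. Apply to it Lemma~\ref{lem:lower} with $\rho=\theta/2$, and Lemma~\ref{lem:upper}, both with $A+1$ in place of $A$. For $n\ge0$, let $E_{j,j+n}(z)$ be the union of the two resulting events $E_n$. For $i<j$, let $E_{j,i}(z)$ be the event that
\[
\sup_{z+2^{-j}B}2^{-i}|\nabla Y_i|>M'\,2^{(j-i)/2}.
\]
Its probability is at most $C\exp(-cM'^2\,2^{j-i})$. So all these events satisfy the hypotheses of Lemma~\ref{lem:cover} if $M'$ is large.

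By Lemmas~\ref{lem:thick} and~\ref{lem:cover}, almost surely every $x\in\Omega$ has infinitely many scales $j$ that are not $M$-thick and for which no event $E_{j,i}(z_j(x))$ occurs. Fix such a scale, and set $r:=2^{-j}$ and $a:=w_j(x)$.

The oscillation of $X_j$ on $B^j(x)$ is at most $2RM'\sum_{i<j}2^{-(j-i)/2}\le C$. Hence $w_j$ is comparable to $a$ there. Since $j$ is not $M$-thick, the event $\mathcal T_M$ holds for the rescaled sequence. So, for all large $n$ and all segments $I\subset B^j(x)$,
\[
\int_Iw_n\le Car\Big(\frac{|I|}r\Big)^\beta,\qquad\text{and}\qquad\int_Iw_n\ge\frac{ar}C\quad\text{if }|I|\ge\frac{\theta r}2,
\]
with $C$ independent of $x$ and $j$. By \eqref{eq:fubini}, this gives (A2).

We have shown that a chaos with parameter in $[0,\gamma_d)$ is almost surely admissible. Theorem~\ref{thm:homeo} now follows from Proposition~\ref{prop:criterion}.\qed

\begin{rmk}
The value $\gamma_d$ is the natural limit of this argument. For $\gamma>\gamma_d$, the smallest local dimension in the multifractal spectrum of the chaos, $(\sqrt d-\gamma/\sqrt2)^2$, is below $d-1$. Thin cylinders through a point of local dimension below $d-1$ violate the upper bound in (A1). We do not claim that Theorem~\ref{thm:homeo} fails in that range.
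\end{rmk}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

By Lemma~\ref{lem:lower} and \eqref{eq:fubini}, the lower bound in (A1) holds almost surely whenever $\gamma<\sqrt2$. The rest of the proof is deterministic. It is a version of Alexandrov's classical argument for strict convexity in the plane (see \cite{F}).

Let $\Omega'$ be a convex body containing the support of $\nu$. Let $u$, $v$ and $\Gamma$ be as in \eqref{eq:Gamma}, with $u$ defined on all of $\R^2$ by the same formula. It suffices to show that $u$ is not affine on any segment in $\Omega$. Indeed, each $y\in\Omega'$ is then paired by $\Gamma$ with exactly one $x$, and this $x$ depends continuously on $y$ because $\Gamma$ is compact.

Suppose that $u$ is affine on the segment $x_0+[-2,2]e_1\subset\Omega$, where $e_1\ne0$. Choose $e_2$, not parallel to $e_1$, with $x_0+e_2\in\Omega$. We write $(t,\sigma)$ for the point $x_0+te_1+\sigma e_2$. Let $\tilde u$ be the difference between $u$ and a supporting affine function at $x_0$ whose slope in the direction $e_2$ is maximal. Then
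\[
\tilde u\ge0,\qquad\tilde u(t,0)=0\quad\text{for }|t|\le2,\qquad\epsilon(s):=\frac{\tilde u(0,6s)}s\to0\quad\text{as }s\to0^+.
\]
If $|t|\le1$, then $(t,\sigma)=\lambda(0,\sigma/\lambda)+(1-\lambda)(\pm2,0)$ with $\lambda=1-|t|/2\ge1/2$. By convexity,
\[
0\le\tilde u\le\epsilon(s)s\qquad\text{in }[-1,1]\times[0,3s].
\]

For $s\le1/4$, the parallelogram $K_s:=[-1/2,1/2]\times[s,2s]$ is contained in $\Omega$. By the last bound, every subgradient $y$ of $\tilde u$ at a point of $K_s$ satisfies
\[
|y\cdot e_1|\le2\epsilon(s)s\qquad\text{and}\qquad|y\cdot e_2|\le\epsilon(s).
\]
Since $\Gamma$ is contained in the graph of $\partial u$ and $\nu$ has bounded density,
\[
\mu(K_s)\le\nu\big(\partial u(K_s)\big)\le C\epsilon(s)^2s.
\]
But $\diam K_s\ge|e_1|$, so the lower bound in (A1) gives $\mu(K_s)\ge cs$. Letting $s\to0$, we reach a contradiction.\qed

\section{Appendix}

Here we justify the reduction to the field $X:=\sum_jY_j$ of Section~\ref{sec:exist}. Write $k(x)=k_0(|x|)$, with $k_0$ smooth and even. The covariance of $X$ is $\mathcal K(x-y)$, where
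\[
\mathcal K(x)=\log\frac1{|x|}+\int_{|x|}^1\frac{k_0(s)-1}s\,ds.
\]
The integrand is smooth and odd, so the last term is a smooth function of $x$. Hence the covariances of $h$ and $X$ differ by a function $\tilde g\in C^\infty(D\times D)$.

We use the following theorem of Junnila, Saksman and Webb \cite[Theorem A]{JSW}. Suppose that two centered Gaussian fields on $D$ have locally integrable covariances whose difference belongs to $H^s_{\mathrm{loc}}(D\times D)$ for some $s>d$. Then the fields can be coupled so that, on a given relatively compact subdomain, their difference is almost surely H\"older continuous.

So, after enlarging the probability space, we have $h=X+G$ in a neighborhood of $\Omega$, with $G$ continuous. As $\epsilon\to0$, we have $G_\epsilon\to G$ and $\E h_\epsilon(x)^2-\E X_\epsilon(x)^2\to\tilde g(x,x)$, uniformly near $\Omega$. The chaos of $X$ defined by mollification coincides with $\mu_*$ \cite{Be,Sh}. Therefore
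\[
\mu_\gamma=e^{\gamma G(x)-\frac{\gamma^2}2\tilde g(x,x)}\mu_*\qquad\text{in }\Omega,
\]
and the factor is positive and continuous. Admissibility is a property of one measure at a time, so no joint coupling of the two fields in Theorem~\ref{thm:homeo} is needed.

\end{document}
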